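\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sos}{\mathfrak{S}}
\newcommand{\Pos}{\mathfrak{P}}
\newcommand{\ESos}{\mathcal{E}\mathfrak{S}}
\newcommand{\EPos}{\mathcal{E}\mathfrak{P}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Power mean inequalities and the Motzkin form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A weighted homogeneous polynomial in the power means defines a symmetric form in every number of variables. Acevedo and Blekherman proved that these forms can all be nonnegative without all being sums of squares precisely when the degree $2d$ is at least $6$, or at least $10$ in the case of even forms. We give a short proof of both theorems, including the cases of equality, that can be checked by hand. Evaluating power means on a Jacobi matrix produces a ternary form, and this operation preserves nonnegativity and sums of squares. In low degree the ternary form tells us how to complete the square. In all remaining degrees we exhibit a valid inequality whose ternary form is a monomial times the Motzkin form.
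\end{abstract}

\maketitle

\section{Introduction}

Many classical inequalities between means make no reference to the number of variables. If $p_r=\frac1n(x_1^r+\dots+x_n^r)$, then
$$p_2\ge p_1^2\qquad\text{and}\qquad p_6p_2\ge p_4^2$$
for every $n$, and in both cases Lagrange's identity writes the difference of the two sides as a sum of squares. One may ask whether every homogeneous polynomial inequality in power means that holds for all $n$ has such a certificate.

Blekherman and Riener \cite{BR21} proved that the answer is yes in degree $4$, and conjectured the same in every degree. Acevedo and Blekherman \cite{AB23} showed that the conjecture fails in every degree $2d\ge6$. For even forms they showed that the answer is yes up to degree $8$, settling a question of Debus and Riener \cite{DR23}, and no from degree $10$ on. Certificates with denominators always exist, by work of Klep, Pascoe and Vol\v{c}i\v{c} \cite{KPV21}; see \cite{DS26} for further Positivstellens\"atze. Power sums, in place of power means, lead to different cones, which are compared in \cite{ABDR24}.

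The proof in \cite{AB23} describes the dual of the cone of sums of squares by symmetry reduction, and the dual of the nonnegative cone by truncated moment problems. Equality is obtained from an analysis of extreme rays. Strict inclusion is obtained by tropicalizing both duals and finding tropical convex hulls by computer in degrees $6,10,12,14$ and $16$.

We work directly with the forms. A single substitution (Lemma \ref{transfer}) turns a power mean inequality into a ternary form, and it is used both for equality and for strict inclusion. Apart from the spectral theorem and the Cauchy--Schwarz and AM-GM inequalities, we need two classical facts: the sums of squares of a fixed degree in a fixed number of variables form a closed cone \cite{Rob73}, and Motzkin's polynomial $1+b^2c^4+b^4c^2-3b^2c^2$ is not a sum of squares in $\R[b,c]$ \cite{Mot67}.

Several of the ideas have precedents. The encoding of moments by Jacobi matrices is classical; see \cite{Sch17}. Our $2\times2$ matrix parametrizes measures with two atoms, which are the test set for quartics in \cite{BR21}, and our argument for even sextics is a limit version of the test of Choi, Lam and Reznick \cite{CLR87}. Ruling out a certificate by mapping it to a known polynomial that is not a sum of squares is a strategy used by Klep and Schweighofer \cite{KS08} for trace inequalities, and by Hatami and Norine \cite{HN11} for graph densities. Examples built on a three-term AM-GM inequality already appear in \cite[Section 6.1]{AB23} and \cite{ABDR24}. What we add is the observation that sums of squares of power mean type remain polynomial sums of squares in the entries of a Jacobi matrix, together with exact lifts of the Motzkin form.

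\subsection{Main Results in Detail}
Regard $p_1,p_2,\dots$ as indeterminates with $\deg p_r=r$, and let $H_d$ be the part of degree $d$ of $H=\R[p_1,p_2,\dots]$. We call its elements \emph{limit forms}. A basis of $H_d$ is given by the products $p_\lambda=p_{\lambda_1}\cdots p_{\lambda_\ell}$ over the partitions $\lambda\vdash d$. For $f\in H$, let $f^{(n)}\in\R[x_1,\dots,x_n]$ be the result of substituting $\frac1n(x_1^r+\dots+x_n^r)$ for each $p_r$. The limit cones are
\begin{align*}
\Sos_{2d}&=\{f\in H_{2d}: f^{(n)}\text{ is a sum of squares for all }n\ge2d\},\\
\Pos_{2d}&=\{f\in H_{2d}: f^{(n)}\text{ is nonnegative on $\R^n$ for all }n\ge2d\}.
\end{align*}
They can equally be defined through monomial means (Remark \ref{monomial}).

Let $f^e$ be obtained from $f$ by replacing each $p_r$ with $p_{2r}$, so that $(f^e)^{(n)}=f^{(n)}(x_1^2,\dots,x_n^2)$. The \emph{even} limit forms of degree $2d$ are the $f^e$ with $f\in H_d$. We write $\ESos_{2d}$ and $\EPos_{2d}$ for the sets of even limit forms in $\Sos_{2d}$ and $\Pos_{2d}$. Clearly $\Sos_{2d}\subseteq\Pos_{2d}$ and $\ESos_{2d}\subseteq\EPos_{2d}$. We prove the two main theorems of \cite{AB23}.

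\begin{teo}\label{main}
$\Sos_{2d}=\Pos_{2d}$ for $2d\le4$, and $\Sos_{2d}\ne\Pos_{2d}$ for every $2d\ge6$.
\end{teo}

\begin{teo}\label{maineven}
$\ESos_{2d}=\EPos_{2d}$ for $2d\le8$, and $\ESos_{2d}\ne\EPos_{2d}$ for every $2d\ge10$.
\end{teo}

In each degree where the cones differ, the proof gives an explicit limit form with integer coefficients that separates them (Section \ref{explicit}).

\section{Limit forms and Jacobi matrices}

Let $A$ be a symmetric matrix whose entries are real linear forms in $a,b,c$. For $f\in H$, let $f[A]\in\R[a,b,c]$ be the result of substituting the corner entry $(A^r)_{11}$ for each $p_r$. The map $f\mapsto f[A]$ is a ring homomorphism that sends $H_d$ to forms of degree $d$.

\begin{lemma}\label{transfer}
Let $f\in H_{2d}$. If $f^{(n)}$ is a sum of squares (resp.\ nonnegative) for infinitely many $n$, then $f[A]$ is a sum of squares (resp.\ nonnegative).
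\end{lemma}
\begin{proof}
Let $\mathbf e$ be the first standard basis vector. Define $\R$-linear maps $L$ and $T$ on $\R[x_1,\dots,x_n]$ by
$$L(x_1^{r_1}\cdots x_n^{r_n})=(A^{r_1})_{11}\cdots(A^{r_n})_{11},\qquad
T(x_1^{r_1}\cdots x_n^{r_n})=A^{r_1}\mathbf e\otimes\dots\otimes A^{r_n}\mathbf e.$$
Since $A$ is symmetric, $\langle A^r\mathbf e,A^{r'}\mathbf e\rangle=(A^{r+r'})_{11}$. Hence $L(gg')=\langle T(g),T(g')\rangle$ for monomials $g,g'$, and so for all polynomials. In particular $L(g^2)$ is the sum of the squares of the coordinates of $T(g)$, which lie in $\R[a,b,c]$. Thus $L$ preserves sums of squares.

For real $a,b,c$, the spectral theorem gives $\theta_j\in\R$ and $\omega_j\ge0$ with $(A^r)_{11}=\sum_j\omega_j\theta_j^r$ for all $r\ge0$. Then $L(g)=\sum\omega_{j_1}\cdots\omega_{j_n}\,g(\theta_{j_1},\dots,\theta_{j_n})$, so $L$ also preserves nonnegativity.

Both cones of ternary forms of degree $2d$ are closed, so it remains to show that $L(f^{(n)})\to f[A]$ as $n\to\infty$. By linearity we may take $f=p_\lambda$. Then $f^{(n)}$ is the average of the $n^\ell$ monomials $x_{i_1}^{\lambda_1}\cdots x_{i_\ell}^{\lambda_\ell}$. The proportion of these with distinct indices tends to $1$, and $L$ sends each such monomial to $p_\lambda[A]$. It sends each of the others to one of the finitely many forms $p_\mu[A]$ with $\mu\vdash2d$.
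\end{proof}

\subsection{Covariances}
Let $\E:H[t]\to H$ be the $H$-linear map with $\E(1)=1$ and $\E(t^r)=p_r$. For $u,u'\in H[t]$ put
$$\Cov(u,u')=\E(uu')-\E(u)\E(u'),\qquad\Var(u)=\Cov(u,u).$$
In $n$ variables this is the usual covariance of the lists $u(x_i)$ and $u'(x_i)$, with the coefficients of $u$ and $u'$ also taken in $n$ variables:
$$\Cov(u,u')^{(n)}=\frac1{n^2}\sum_{i<j}\big(u(x_i)-u(x_j)\big)\big(u'(x_i)-u'(x_j)\big).$$
So $\Var(u)^{(n)}$ is a sum of squares, and the Cauchy--Schwarz inequality holds at every point of $\R^n$. We fix the notation
$$v=\Var(t)=p_2-p_1^2,\qquad w=p_1t^2-p_2t,\qquad D=\Cov(t,w)=p_3p_1-p_2^2.$$
Since
\begin{equation}\label{D}
D^{(n)}=\frac1{n^2}\sum_{i<j}x_ix_j(x_i-x_j)^2,
\end{equation}
the form $D^{(n)}$ is nonnegative on $\R^n_{\ge0}$, and $D^e\in\ESos_8$.

\subsection{Two matrices}
We will apply Lemma \ref{transfer} to
$$J=\begin{bmatrix}a&b\\ b&c-a\end{bmatrix}\qquad\text{and, for even forms, to}\qquad
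K=\begin{bmatrix}0&a&0&0\\ a&0&b&0\\ 0&b&0&c\\ 0&0&c&0\end{bmatrix}.$$
For $u=\sum_r u_rt^r\in H[t]$, let $u(J)=\sum_r u_r[J]\,J^r$. This is a symmetric $2\times2$ matrix, and $\E(u)[J]=u(J)_{11}$. Computing the corner entry of $u(J)u'(J)$ therefore gives
\begin{equation}\label{cov}
\Cov(u,u')[J]=u(J)_{21}\,u'(J)_{21}.
\end{equation}
We have $p_1[J]=a$, $p_2[J]=a^2+b^2$, $v[J]=b^2$, and
\begin{equation}\label{entries}
J_{21}=b,\qquad(J^2)_{21}=bc,\qquad w(J)_{21}=b(ac-a^2-b^2),\qquad(J^3)_{21}=bc^2-w(J)_{21}.
\end{equation}
The matrix $K^2$ preserves the span of the first and third basis vectors, and acts there as $\left[\begin{smallmatrix}a^2&ab\\ ab&b^2+c^2\end{smallmatrix}\right]$. Hence for every $f\in H$,
\begin{equation}\label{KJ}
f^e[K](a,b,c)=f[J](a^2,\ ab,\ a^2+b^2+c^2).
\end{equation}

\section{The limit cones in low degree}

For $s>0$ and $c\in\R$ write $\hat f(s,c)=f[J](1,\sqrt s,c)$, and let $h(s,c)=c-1-s$. Then $\hat p_1=1$ and $\hat v=s$, and $\hat D=sh$ by \eqref{cov} and \eqref{entries}. Lemma \ref{transfer}, together with \eqref{KJ} at $a=1$, shows that
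\begin{equation}\label{test}
f^e\in\EPos_{2d}\quad\Longrightarrow\quad\hat f\ge0\ \text{ wherever }h\ge0.
\end{equation}
We will also use that if $q(s)=q_0+q_1s+q_2s^2$ is nonnegative for $s>0$, then $q_0,q_2\ge0$ and
\begin{equation}\label{quadratic}
q(s)=(\sqrt{q_0}-\sqrt{q_2}\,s)^2+\kappa s,\qquad\text{where }\ \kappa=q_1+2\sqrt{q_0q_2}=\inf_{s>0}\frac{q(s)}s\ge0.
\end{equation}

\begin{prop}\label{quartic}
If $f\in H_4$ and $\hat f(s,c)\ge0$ for all $s>0$ and $c\in\R$, then $f\in\Sos_4$. In particular $\Sos_4=\Pos_4$.
\end{prop}
\begin{proof}
Let $\alpha$ and $\beta$ be the coefficients of $p_4$ and $p_3p_1$ in $f$. Then
$$f=\alpha\Var(t^2)+\beta p_1\Cov(t,t^2)+q_0p_1^4+q_1p_1^2v+q_2v^2$$
for some real $q_0,q_1,q_2$, and by \eqref{cov} and \eqref{entries},
\begin{equation}\label{fhat}
\hat f(s,c)=s(\alpha c^2+\beta c)+q_0+q_1s+q_2s^2.
\end{equation}
By hypothesis $\alpha c^2+\beta c$ is bounded below, so $\alpha\ge0$ and $\beta=-2\alpha c_0$ for some $c_0\in\R$. Therefore
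$$f=\alpha\Var(t^2-c_0p_1t)+Q(p_1^2,v)$$
for a binary quadratic form $Q$, and $\hat f=\alpha s(c-c_0)^2+Q(1,s)$. Taking $c=c_0$ gives $Q(1,s)\ge0$ for $s>0$. By \eqref{quadratic}, $Q(p_1^2,v)$ is a square plus a nonnegative multiple of $p_1^2v$. Hence $f\in\Sos_4$. By Lemma \ref{transfer}, every $f\in\Pos_4$ satisfies the hypothesis.
\end{proof}

\subsection{Even symmetric case}

\begin{prop}\label{sextic}
$\ESos_6=\EPos_6$.
\end{prop}
\begin{proof}
Let $f=\alpha p_3+\beta p_2p_1+\gamma p_1^3$ with $f^e\in\EPos_6$. Where $h=0$ we have $\hat p_2=c$ and $\hat D=0$, so $\hat p_3=c^2$. By \eqref{test}, $\alpha c^2+\beta c+\gamma\ge0$ for $c>1$. By \eqref{quadratic} with $s=c-1$, this polynomial equals $(\rho c+\sigma)^2+\kappa(c-1)$ for some $\rho,\sigma\in\R$ and $\kappa\ge0$. Comparing coefficients,
$$f=\E\big(t(\rho t+\sigma p_1)^2\big)+\kappa p_1v.$$
In $n$ variables, both terms become sums of squares when each $x_i$ is replaced by $x_i^2$.
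\end{proof}

Even octics reduce to quartics by the standard Lagrange multiplier argument for a convex function with one linear constraint.

\begin{prop}\label{octic}
$\ESos_8=\EPos_8$.
\end{prop}
\begin{proof}
Let $f\in H_4$ with $f^e\in\EPos_8$. We work on the half-plane $s>0$. Formula \eqref{fhat} holds for every element of $H_4$, so by \eqref{test} the function
$$\phi=\hat f/s=\alpha c^2+\beta c+q_0/s+q_1+q_2s$$
is nonnegative wherever $h\ge0$. Letting $c\to\infty$ at $s=1$ gives $\alpha\ge0$, and letting $s\to0$ at $c=2$ gives $q_0\ge0$. So $\phi$ is convex.

Let $\tau\ge0$ be the infimum of $\phi(P)/h(P)$ over the points $P$ with $h(P)>0$. We claim that $\phi\ge\tau h$ on the whole half-plane. This is clear where $h\ge0$. If $h(N)<0<h(P)$, then $h$ vanishes at the convex combination $Z=\frac{h(P)N-h(N)P}{h(P)-h(N)}$, so
$$0\le\big(h(P)-h(N)\big)\phi(Z)\le h(P)\phi(N)-h(N)\phi(P).$$
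Dividing by $h(P)$ and letting $\phi(P)/h(P)\to\tau$ gives $\phi(N)\ge\tau h(N)$, as claimed.

Thus $\hat f-\tau\hat D=s(\phi-\tau h)\ge0$, and $f-\tau D\in\Sos_4$ by Proposition \ref{quartic}. Replacing $x_i$ by $x_i^2$ preserves sums of squares, so $f^e=(f-\tau D)^e+\tau D^e\in\ESos_8$ by \eqref{D}.
\end{proof}

\section{Lifting the Motzkin form}

The Motzkin form is $M=a^6+b^2c^4+b^4c^2-3a^2b^2c^2$.

\begin{lemma}[Motzkin \cite{Mot67}]\label{motzkin}
For every $k\ge0$, the form $a^{2k}M$ is not a sum of squares.
\end{lemma}
\begin{proof}
We recall the usual argument. Setting $a=1$ in a decomposition would give $1+b^2c^4+b^4c^2-3b^2c^2=\sum g_i^2$. The Newton polygon of each $g_i$ lies in half that of the sum \cite{Rez78}, so $g_i$ is a linear combination of $1,bc,bc^2,b^2c$. Then the coefficient of $b^2c^2$ in $\sum g_i^2$ is nonnegative, a contradiction.
\end{proof}

For $u\in H[t]$ define
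$$\Phi(u)=p_1^6+\Var(u)+v\Cov(t,u)-3p_1^2\Cov(t,u).$$
If $u$ is homogeneous of degree $3$, where $\deg t=1$, then $\Phi(u)\in H_6$. By \eqref{cov},
\begin{equation}\label{PhiJ}
\Phi(u)[J]=a^6+z^2+b^3z-3a^2bz,\qquad\text{where }z=u(J)_{21}.
\end{equation}

\begin{lemma}\label{amgm}
$\Phi(u)^{(n)}\ge0$ at every point of $\R^n$ where $\Cov(t,u)^{(n)}\ge0$.
\end{lemma}
\begin{proof}
Evaluate everything at such a point and put $C=\Cov(t,u)$. The numbers $p_1^6$, $\Var(u)$ and $vC$ are nonnegative. By Cauchy--Schwarz $v\Var(u)\ge C^2$, so their product is at least $(p_1^2C)^3$. By AM-GM their sum is at least $3p_1^2C$.
\end{proof}

\section{Proofs of main theorems}

The two theorems use the choices $u=t^3+w$ and $u=w$.

\begin{proof}[Proof of Theorem \ref{main}]
Nonnegative quadratic forms are sums of squares, and degree $4$ is Proposition \ref{quartic}.

Let $F=\Phi(t^3+w)$. We have $\Cov(t,t^3+w)=p_4-p_3p_1+D=\Var(t^2)$, so $F\in\Pos_6$ by Lemma \ref{amgm}. By \eqref{entries}, the value of $z$ in \eqref{PhiJ} is $bc^2$, so $F[J]=M$. For $d\ge3$ it follows that
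$$p_1^{2d-6}F\in\Pos_{2d}\qquad\text{and}\qquad(p_1^{2d-6}F)[J]=a^{2d-6}M.$$
By Lemmas \ref{transfer} and \ref{motzkin}, this limit form is not in $\Sos_{2d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maineven}]
Equality for $2d\le4$ follows from Theorem \ref{main}, and degrees $6$ and $8$ are Propositions \ref{sextic} and \ref{octic}.

Since $\Var(w)=p_4p_1^2-2p_3p_2p_1+p_2^3$ and $\Cov(t,w)=D$, we have
$$\Phi(w)=p_1G,\qquad\text{where }\ G=p_4p_1-p_3p_2-4p_3p_1^2+4p_2^2p_1+p_1^5.$$
By \eqref{D} and Lemma \ref{amgm}, $(p_1G)^{(n)}\ge0$ on $\R^n_{\ge0}$. There $p_1^{(n)}$ is positive except at the origin, so $G^{(n)}\ge0$ on $\R^n_{\ge0}$. Hence $G^e\in\EPos_{10}$.

The substitution in \eqref{KJ} sends $a$, $b$ and $z=b(ac-a^2-b^2)$ to $a^2$, $ab$ and $a^3bc^2$. So \eqref{PhiJ} gives
$$a^2\,G^e[K]=a^{12}+a^6b^2c^4+a^6b^4c^2-3a^8b^2c^2=a^6M.$$
For $d\ge5$ it follows that
$$p_2^{d-5}G^e\in\EPos_{2d}\qquad\text{and}\qquad(p_2^{d-5}G^e)[K]=a^{2d-6}M.$$
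By Lemmas \ref{transfer} and \ref{motzkin}, this limit form is not in $\ESos_{2d}$.
\end{proof}

\begin{rem}\label{monomial}
The cones are also described in \cite{AB23} through the monomial means $m_\lambda^{(N)}$, the averages of the monomials of shape $\lambda$ in $N$ variables. One takes the closure of the set of vectors $(\gamma_\lambda)$ for which $g=\sum\gamma_\lambda m_\lambda^{(N)}$ is a sum of squares (resp.\ nonnegative) for some $N\ge2d$. The two descriptions are known to agree \cite{BR21}, and the reason is short. Let $f=\sum\gamma_\lambda p_\lambda$. Then $f^{(n)}$ is the average of $g(x_{i_1},\dots,x_{i_N})$ over all $n^N$ choices of indices, which gives one inclusion because $\Sos_{2d}$ and $\Pos_{2d}$ are closed. The count at the end of the proof of Lemma \ref{transfer} shows that the monomial mean coordinates of $f^{(n)}$ tend to $(\gamma_\lambda)$, which gives the other. The same argument applies to even forms.
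\end{rem}

\subsection{Explicit examples}\label{explicit}
In the power mean basis, the two limit forms above are
\begin{align*}
F&=p_6+2p_5p_1-p_4p_2-3p_4p_1^2-p_3^2-2p_3p_2p_1+4p_2^2p_1^2+p_1^6,\\
G^e&=p_8p_2-p_6p_4-4p_6p_2^2+4p_4^2p_2+p_2^5.
\end{align*}
For each $k\ge0$, the forms $p_1^{2k}F$ and $p_2^kG^e$ are nonnegative in every number of variables. Since Lemma \ref{transfer} needs only infinitely many $n$, each of them is a sum of squares for at most finitely many $n$.

The zero $(1,1,1)$ of $M$ provides a quick check of the coefficients. At this point $p_1[J],\dots,p_6[J]$ are the Fibonacci numbers $1,2,3,5,8,13$, and $F[J]=13+16-10-15-9-12+16+1=0$. Likewise $p_2[K],p_4[K],p_6[K],p_8[K]$ are $1,2,5,13$, and $G^e[K]=13-10-20+16+1=0$.

\end{document}
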